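\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eqdist}{\stackrel{d}{=}}
\allowdisplaybreaks

\begin{document}

\title[Uniqueness and nonuniqueness for the smoothing transform]{Uniqueness and nonuniqueness for the functional equation of the smoothing transform}
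\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T=(T_j)_{j\ge1}$ be nonnegative random weights with $\E\sum_jT_j^\alpha=1$ for some $\alpha>0$. We determine all monotone solutions of
\[ f(t)=\E\textstyle\prod_{j\ge1}f(tT_j),\qquad t\ge0, \]
under a condition that balances the tail of $\sum_jT_j^\alpha$ against the right tail of the associated random walk. In both the regular and the boundary case,

(1) the condition contains the hypotheses of Alsmeyer, Biggins and Meiners and of Alsmeyer and Mallein, and it requires neither an exponential moment nor a nondegenerate additive or derivative martingale;

(2) existence of a solution is proved rather than assumed;

(3) the constant in the condition is optimal: below it, the smoothing transform can have two fixed points that are not rescalings of each other, even if $\alpha=1$.

We also show that the classification can fail when the walk has infinite mean, even if $\sum_jT_j^\alpha=1$ almost surely.
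\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $T=(T_j)_{j\ge1}$ be a sequence of nonnegative random variables and $N\le\infty$ the number of its nonzero terms. We study the functional equation of the smoothing transform,
\begin{equation}\label{eq:FE}
f(t)=\E\prod_{j\ge1}f(tT_j),\qquad t\ge0,
\end{equation}
under the standing assumption that
\begin{equation}\label{eq:standing}
\E N>1\qquad\text{and}\qquad\E\sum_{j\ge1}T_j^\alpha=1\quad\text{for some }\alpha>0.
\end{equation}
The solutions have been classified under several different integrability conditions, always with the same answer. One might therefore expect these conditions to be removable. Our purpose is to show that they are the extreme cases of a single condition, and that the answer can change when that condition fails.

For Laplace transforms, \eqref{eq:FE} is the distributional equation
\begin{equation}\label{eq:sum}
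X\eqdist\sum_{j\ge1}T_jX^{(j)},
\end{equation}
where the $X^{(j)}$ are copies of $X\ge0$, independent of each other and of $T$. For survival functions it is the equation $X\eqdist\inf\{X^{(j)}/T_j:T_j>0\}$. Both are covered by the class $\cM$ of nonincreasing, left continuous $f:[0,\infty)\to[0,1]$ that satisfy $f(0)=f(0+)=1$ and take some value in $(0,1)$. Let $\cL\subset\cM$ consist of the Laplace transforms of the laws on $[0,\infty)$ other than $\delta_0$; we call such laws nonnull. The sets of solutions to \eqref{eq:FE} in these classes are denoted by $\cS(\cM)$ and $\cS(\cL)$.

The smallest closed multiplicative group that a.s.\ contains all nonzero $T_j$ is either $r^\Z$ for some $r>1$, or $(0,\infty)$, in which case we put $r=1$. Let $\cH_r$ be the set of functions $h:(0,\infty)\to(0,\infty)$ that are invariant under this group and for which $h(t)t^\alpha$ is nondecreasing and left continuous. Let $\cP_r$ be the subset for which $h(t)t^\alpha$ has a completely monotone derivative. We say that $T$ is \emph{standard} if the following three statements hold.
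\begin{enumerate}
\item[(S1)] Up to scaling, exactly one nonnull law on $[0,\infty)$ solves
\begin{equation}\label{eq:W}
W\eqdist\sum_{j\ge1}T_j^\alpha W^{(j)}.
\end{equation}
\item[(S2)] $\cS(\cM)$ consists of the functions $f(t)=\E\exp(-h(t)t^\alpha W)$ with $h\in\cH_r$.
\item[(S3)] $\cS(\cL)$ is empty if $\alpha>1$. If $\alpha\le1$, it consists of those $f$ in (S2) with $h\in\cP_r$.
\end{enumerate}

All our hypotheses concern two random variables. Put $V_j=-\alpha\log T_j$ and $W_1=\sum_jT_j^\alpha$, and define the law of a pair $(\xi,\zeta)$ by
\begin{equation}\label{eq:xizeta}
\E g(\xi,\zeta)=\E\sum_{j:\,T_j>0}e^{-V_j}g(V_j,\log^+W_1)
\end{equation}
for measurable $g\ge0$. Thus $\xi$ is the step of the random walk associated with $T$, and $\zeta$ has the tail
\[ \kappa(x):=\Prob(\zeta>x)=\E[W_1;\,W_1>e^x],\qquad x\ge0. \]
We speak of the \emph{regular case} if $m:=\E\xi\in(0,\infty)$ and of the \emph{boundary case} if $\E\xi=0$. In the boundary case we write $\sigma^2=\E\xi^2\in(0,\infty]$.

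The classification goes back to Durrett and Liggett \cite{DL} and was extended by Liu \cite{Liu}, Iksanov \cite{Iks}, and Biggins and Kyprianou \cite{BK97,BK05}. The most general results known to us are the following. Alsmeyer, Biggins and Meiners \cite[Sections 2 and 3]{ABM} proved that $T$ is standard
\begin{enumerate}
\item[(a)] in the regular case, if $\E\zeta=\E W_1\log^+W_1<\infty$;
\item[(b)] in either case, if $\E e^{\eps\xi}<\infty$ for some $\eps>0$ and \eqref{eq:W} has a nonnull solution. By \cite{Liu}, such a solution exists if $N<\infty$ a.s.
\end{enumerate}
Alsmeyer and Mallein \cite{AM} found a simpler proof of (a) and showed that $T$ is also standard
\begin{enumerate}
\item[(c)] in the boundary case under A\"id\'ekon's conditions \cite{Aid}, which include $\E\xi^2<\infty$ and $\E\zeta^2<\infty$.
\end{enumerate}
Under (a) and (c), $W$ is the limit of the additive and of the derivative martingale, respectively. Under (b) no such limit need be available, and the exponential moment takes its place. Our theorems need neither.

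\begin{Theorem}\label{thm:regular}
Assume \eqref{eq:standing} and the regular case, and put $G_\lambda(x)=\exp\big(\lambda\int_0^x\kappa(z)\,dz\big)$. If
\begin{equation}\label{eq:main}
\E\big[\xi^+G_\lambda(\xi^+)\big]<\infty
\end{equation}
for some $\lambda>1/m$, then $T$ is standard.
\end{Theorem}

This $G_\lambda$ solves $G'=\lambda\kappa G$. When the walk has no drift, the equation becomes one of second order.

\begin{Theorem}\label{thm:boundary}
Assume \eqref{eq:standing} and the boundary case, and let $G_\lambda$ be the solution of
\[ G''=\lambda\kappa G,\qquad G(0)=0,\quad G'(0)=1. \]
If \eqref{eq:main} holds for some $\lambda>2/\sigma^2$, where $2/\infty=0$, then $T$ is standard.
\end{Theorem}

To treat both cases together, we put throughout
\[ i=1\ \text{ in the regular case},\qquad i=2\ \text{ in the boundary case}, \]
so that the threshold for $\lambda$ is $\lambda_*=i/\E\xi^i$. In terms of ordinary moments, the theorems give the following.

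\begin{Cor}\label{cor:moments}
Assume \eqref{eq:standing} and the regular or the boundary case. Then $T$ is standard if, for some $\beta\in[0,1]$ and $\eps>0$,
\[ \E\big[W_1(\log^+W_1)^{i\beta}\big]<\infty\qquad\text{and}\qquad\E\big[(\xi^+)^i\exp\big(\eps(\xi^+)^{1-\beta}\big)\big]<\infty. \]
\end{Cor}

\begin{Rem}
The endpoint $\beta=1$ contains (a) and (c), and (S1) then identifies $W$ with the respective martingale limit. The endpoint $\beta=0$ is (b) without the existence assumption. The range $0<\beta<1$ is not covered by (a)--(c). Neither is the borderline situation $\kappa(x)\asymp x^{-i}$, in which $G_\lambda$ grows polynomially and \eqref{eq:main} asks only for a polynomial moment of $\xi^+$.
\end{Rem}

The constants $1/m$ and $2/\sigma^2$ cannot be lowered.

\begin{Theorem}\label{thm:sharp}
Let $\beta,\omega\in(0,1)$. In the regular case as well as in the boundary case, there is a sequence $T$ satisfying \eqref{eq:standing} with $\alpha=1$ such that
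\begin{enumerate}
\item[(i)] $N<\infty$ a.s., $\xi\ge-1$, $\kappa(x)\asymp x^{-i\beta}$ as $x\to\infty$, and $\E\exp(\eps|\xi|^{1-\beta})<\infty$ for some $\eps>0$;
\item[(ii)] \eqref{eq:main} holds with $\lambda=\omega\lambda_*$;
\item[(iii)] \eqref{eq:sum} is solved by two nonnull laws on $[0,\infty)$ that are not rescalings of each other.
\end{enumerate}
\end{Theorem}

By (i), the order $i\beta$ of the logarithmic moment in Corollary \ref{cor:moments} is also optimal for every $\beta\in(0,1)$.

Alsmeyer and Mallein \cite[Section 3]{AM} suggest that the assumption $\E\xi<\infty$ in (a) might be weakened. Our last result shows that it cannot be dropped, nor replaced by finiteness of all moments of order less than one. Following \cite{AB}, a solution of \eqref{eq:sum} is called \emph{endogenous} if it can be realized as a function of the weighted tree generated by $T$, with \eqref{eq:sum} holding almost surely for the same function of the subtrees.

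\begin{Theorem}\label{thm:infinite}
Let $\alpha\in(0,1)$. There is an integer-valued random variable $N\ge2$, with $\E(\log N)^\beta<\infty$ for all $\beta\in(0,1)$, such that for $T_j=N^{-1/\alpha}\1_{\{j\le N\}}$ equation \eqref{eq:sum} has a nonnull endogenous solution. Its Laplace transform is not of the form $\exp(-h(t)t^\alpha)$ with $h\in\cH_r$. Hence $T$ is not standard, although $W_1=1$ a.s.
\end{Theorem}

We do not claim that \eqref{eq:main} is necessary for an individual $T$, and we do not treat $\lambda=\lambda_*$.

The proofs of Theorems \ref{thm:regular} and \ref{thm:boundary} share three steps. For a solution $f$, write $u(x)=1-f(e^{-x/\alpha})$ and $D(x)=e^xu(x)$, as in \cite{DL}. Roughly speaking, $D$ is harmonic for the associated walk killed with probability $\kappa(x)$ at $x$, and $G_\lambda$ is subharmonic for this killed walk when $\lambda>\lambda_*$.
\begin{description}
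\item[1. Tameness] We show that $D$ grows no faster, on any interval, than a subharmonic function $H$ modelled on $G_\lambda$. The bound is uniform over truncations of $T$, and so it also yields a solution of \eqref{eq:W}.
\item[2. Harmonic analysis] Each solution defines a Markov chain, and Step 1 makes the overshoots of this chain tight. With the Choquet--Deny theorem we deduce that $D$ is asymptotically constant, or periodic, on intervals of bounded length.
\item[3. Comparison] For two solutions, $(1-u_2/u_1)^+$ is subharmonic for the chain of $u_1$. By Step 2, the solutions are therefore ordered (coset by coset if $r>1$). Sliding one solution along the axis then identifies all others.
\end{description}

Several ingredients are borrowed. The plan of deriving tameness from overshoot estimates and then applying the Choquet--Deny theorem is that of \cite{AM}, where it rests on a martingale limit. Studying $D$ through limits of its translates goes back to \cite{DL,BK97,ABM}, and the telescoping of the product in \eqref{eq:FE} is a familiar device from this literature. Constructing fixed points from normalized truncations is due to Liu \cite{Liu}. Step 3 is a version of the sliding method \cite{BN}.

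Section \ref{sec:prelim} contains the random walk estimates. Step 1 is carried out in Section \ref{sec:tame}, and Steps 2 and 3 in Section \ref{sec:comparison}, for an abstract function $H$. Sections \ref{sec:regular} and \ref{sec:boundary} construct $H$ in the two cases. The counterexamples are given in Sections \ref{sec:sharp} and \ref{sec:infinite}. The letter $C$ denotes finite constants that may change from line to line.

\section{Preliminary results for the associated random walk}\label{sec:prelim}

Attach independent copies of $T$ to the vertices of the Ulam--Harris tree. For a vertex $v$ of generation $|v|$, let $L(v)$ be the product of the weights on the path from the root to $v$, and call $V(v)=-\alpha\log L(v)$ its position. Let $(S_n)$ be a random walk with steps distributed as $\xi$, started at $x$ under $\Prob_x$, and put
\[ \tau(a)=\inf\{n\ge0:S_n\le a\},\qquad\nu(y)=\inf\{n\ge0:S_n>y\}. \]
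Iteration of \eqref{eq:xizeta} gives the many-to-one formula: the expected sum over generation $n$ of $e^{-V(v)}$ times a nonnegative function of the ancestral positions of $v$ equals the $\Prob_0$-expectation of that function of $(S_1,\dots,S_n)$.

Until the end of Section \ref{sec:sharp} we are in the regular or the boundary case. Note that $\xi\ge-\zeta$, and that $\Prob(\xi>0)>0$ because $\E e^\xi=\E N>1$. Put $w(x)=(1+x)^{i-1}$. The following bound is classical; see \cite{BM} for the potential kernel on a halfline and its use for branching random walks.

\begin{Lemma}\label{lem:green}
There is a constant $C$ such that, for all $a<y$ and $x,z\in(a,y]$,
\[ \E_x\#\{n<\tau(a)\wedge\nu(y):|S_n-z|\le1\}\le C\,w\big((z-a)\wedge(y-z)\big). \]
\end{Lemma}

\begin{proof}
In the regular case this follows from transience. In the boundary case, cut the path at time $0$ and at its weak descending ladder epochs. By the duality lemma \cite[XII.2]{Feller}, the mean occupation measure of each piece, seen from its initial point, is the renewal measure of the strict ascending ladder heights. This measure is uniformly bounded on intervals of length $2$. Only pieces starting in $(a,z+1]$ contribute, and their mean number is at most $C(1+z-a)$. The same argument for $(-S_n)$ gives the bound $C(1+y-z)$.
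\end{proof}

Let $a\to-\infty$ and decompose according to the position just before time $\nu(y)$, which is a.s.\ finite. If $\E[\xi^+w(\xi^+)]<\infty$, we obtain
\begin{equation}\label{eq:walkovershoot}
\sup_{y\ge0}\Prob_0(S_{\nu(y)}>y+b)\le C\sum_{j\ge0}w(j)\Prob(\xi>j+b)\longrightarrow0\qquad(b\to\infty).
\end{equation}
We need the same conclusion for Markov chains that favor upward jumps. The admissible bias is described by the next definition.

\begin{Def}\label{def:gauge}
A \emph{gauge} is a continuous nondecreasing function $H:\R\to[1,\infty)$ with the following properties.
\begin{enumerate}
\item[(H1)] $H(x+1)/H(x)\to1$ as $x\to\infty$. In the boundary case, also $H(x)\to\infty$.
\item[(H2)] For some $\theta\in(0,1)$ and all large $x$,
\[ \E[H(x+\xi);A_x]\ge(1+x^{-3})H(x),\qquad\text{where }A_x:=\{\xi\le x,\ \zeta\le\theta x\}. \]
\item[(H3)] $\E[(1+\xi^+)\Gamma(\xi^+)]<\infty$, where $\displaystyle\Gamma(y):=\sup_{z\ge0}w(z\wedge y)\frac{H(z+y)}{H(z)}$.
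\end{enumerate}
A \emph{weak gauge} is defined in the same way, with the supremum in (H3) restricted to $z\ge y$.
\end{Def}

Weak gauges are needed for the counterexample in Section \ref{sec:sharp}. For either notion, $H(x+1)/H(x)$ is bounded on $\R$, and \eqref{eq:walkovershoot} holds because $\Gamma\ge w$. For a gauge we also have
\begin{equation}\label{eq:submult}
H(z+y)\le C\,\Gamma(y)H(z)\qquad(z\in\R,\ y\ge0).
\end{equation}

\begin{Lemma}\label{lem:overshoot}
Let $H$ be a gauge, $a\in\R$, and $g:\R\to(0,\infty)$ a measurable function such that
\begin{equation}\label{eq:gcond}
\frac{g(z')}{g(z)}\le C_0\frac{H(z')}{H(z)}\qquad\text{whenever }z,z'>a\text{ and }z'\ge z-1.
\end{equation}
Let $(X_n)$ be a Markov chain on $\R$ whose kernel satisfies $P(z,B)\le\E[g(z+\xi);z+\xi\in B]/g(z)$ for $z>a$. For $a<x\le y$, its exit time $\chi$ from $(a,y]$ is $\Prob_x$-a.s.\ finite, and
\begin{gather}
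\Prob_x(X_\chi\le a)\le\frac{\sup_{(-\infty,a]}g}{g(x)}\,\Prob_x(\tau(a)<\infty),\qquad
\Prob_x(y<X_\chi\le y+b)\le\frac{\sup_{(y,y+b]}g}{g(x)},\label{eq:exit}\\
\lim_{b\to\infty}\ \sup_{x,y:\ a<x\le y}\Prob_x(X_\chi>y+b)=0.\label{eq:tight}
\end{gather}
If $a\ge0$ and $P(z,(2z,\infty))=0$ for all $z>a$, then it suffices that $H$ is a weak gauge.
\end{Lemma}

\begin{proof}
On paths that stay above $a$ before time $n$, the law of $(X_0,\dots,X_n)$ is dominated by that of $(S_0,\dots,S_n)$ weighted with $g(S_n)/g(S_0)$. This gives \eqref{eq:exit}.

Partition $(a,y]$ into the finitely many nonempty sets $I_j=(y-j-1,y-j]\cap(a,\infty)$, $j\ge0$. By \eqref{eq:gcond}, $g$ varies by a bounded factor on each $I_j$. Restart the chain at its first visit to $I_j$ and use the domination and Lemma \ref{lem:green}. It follows that the mean number of visits to $I_j$ before $\chi$ is at most $Cw((y-j-a)\wedge j)$. In particular $\chi<\infty$ a.s.

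A jump from $z\in I_j$ to a point above $y+b$ has a size $s>j+b$. For such $z$ and $s$,
\[ w\big((y-j-a)\wedge j\big)\frac{g(z+s)}{g(z)}\le C\,w(z^+\wedge s)\frac{H(z^++s)}{H(z^+)}\le C\,\Gamma(s), \]
where $C$ may depend on $a$ but not on $x,y,j$. Therefore
\[ \Prob_x(X_\chi>y+b)\le C\sum_{j\ge0}\E[\Gamma(\xi);\xi>j+b]\le C\,\E[(1+\xi)\Gamma(\xi);\xi>b], \]
and \eqref{eq:tight} follows from (H3). In the situation of the last assertion only jumps with $s\le z$ occur, so the restricted supremum is enough.
\end{proof}

\section{Tameness and existence of solutions}\label{sec:tame}

For a positive integer $k$, let $J_k=\{j:V_j\le k\}$ if $W_1\le e^k$, and $J_k=\emptyset$ otherwise. Then $|J_k|\le e^{2k}$, and $J_k$ increases to $J_\infty=\{j:T_j>0\}$. Keeping at each vertex only the children in its copy of $J_k$ gives the \emph{$k$-truncated tree}. For $k\le\infty$ define
\[ \Phi_ku(x)=\E\Big[1-\prod_{j\in J_k}\big(1-u(x+V_j)\big)\Big]. \]
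With $u(x)=1-f(e^{-x/\alpha})$, equation \eqref{eq:FE} reads $u=\Phi_\infty u$. We always write $D(x)=e^xu(x)$.

\begin{Lemma}\label{lem:tame}
Let $H$ be a weak gauge. There are constants $\eta>0$, $k_*$ and $C$ with the following property. If $k_*\le k\le\infty$ and $u:\R\to[0,1]$ is nonincreasing with $u=\Phi_ku$ and $u(0)\le\eta$, then $u(x)\le Ce^{-x/2}$ for $x\ge0$, and
\begin{equation}\label{eq:tame}
\frac{D(y)}{H(y)}\le C\,\frac{D(x)}{H(x)}\qquad\text{for all real }0\le x\le y\le k.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\theta$ be as in (H2) and $\eps=(1-\theta)/3$. No constant below depends on $u$ or $k$.

\textsc{Step 1.} We first prove
\begin{equation}\label{eq:decay}
u(x)\le Ce^{-(1-\eps)x},\qquad x\ge0.
\end{equation}
By \eqref{eq:walkovershoot}, there is $b$ with $\Prob_0(S_{\nu(\ell)}\le\ell+b)\ge1/2$ for all $\ell\ge0$. Fix $\ell$ such that $e^\ell/2>e^{(1-\eps)(\ell+b)}$. Consider the vertices with position in $(\ell,\ell+b]$ whose strict ancestors all have position at most $\ell$. By the many-to-one formula, their mean number is at least $e^\ell/2$. Choose $n$ and $k_*$ so large that the number $Z$ of those in the first $n$ generations of the $k_*$-truncated tree has $\E Z>e^{(1-\eps)(\ell+b)}$. Then there is $\eta>0$ such that
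\[ \E[1-(1-s)^Z]\ge e^{(1-\eps)(\ell+b)}s\qquad(0\le s\le\eta). \]
Iterate $u=\Phi_ku$, stopping each branch at its first passage above $\ell$ or in generation $n$, and bound by $1$ all factors not counted by $Z$. For $x\ge0$ this gives
\[ u(x)\ge\E\big[1-(1-u(x+\ell+b))^Z\big]\ge e^{(1-\eps)(\ell+b)}u(x+\ell+b), \]
and \eqref{eq:decay} follows.

\textsc{Step 2.} Let $0<x\le k$ and $\Sigma=\sum_{j:V_j\le x}u(x+V_j)$. On $\{W_1\le e^{\theta x}\}$, all indices in this sum belong to $J_k$ and satisfy $0\le x+V_j\le2x$. On this event, \eqref{eq:decay} yields
\[ \Sigma\le Ce^{-x+2\eps x}W_1\le Ce^{-\eps x}. \]
Choose $x_0>0$ such that, for $x>x_0$, the last bound is at most $x^{-3}$ and the inequality in (H2) holds. We have $1-\prod_{j:V_j\le x}(1-u(x+V_j))\ge1-e^{-\Sigma}\ge\Sigma/(1+\Sigma)$. Hence, by \eqref{eq:xizeta},
\begin{equation}\label{eq:super}
(1+x^{-3})D(x)\ge\E[D(x+\xi);A_x]\qquad(x_0<x\le k).
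\end{equation}

\textsc{Step 3.} Consider the chain which is absorbed in $(-\infty,x_0]$ and has the kernel
\[ P(x,B)=\frac{\E[H(x+\xi);\,A_x,\ x+\xi\in B]}{\E[H(x+\xi);A_x]},\qquad x>x_0. \]
By (H2) and \eqref{eq:super}, the function $R=D/H$ satisfies $PR\le R$ on $(x_0,k]$. The chain satisfies the assumptions of Lemma \ref{lem:overshoot} with $g=H$ and $a=x_0$, including those of its last assertion.

The first bound in \eqref{eq:exit} tends to $0$ as $x\to\infty$. This is due to the positive drift in the regular case, and to $H(x)\to\infty$ in the boundary case. Together with \eqref{eq:tight}, this provides $x_1>x_0$ and $b'>0$ such that $\Prob_x(y<X_\chi\le y+b')\ge1/2$ whenever $x_1\le x\le y$. Since $u$ and $H$ are monotone,
\begin{equation}\label{eq:trivial}
R(z')\le e^{z'-z}R(z)\qquad(z\le z').
\end{equation}
Optional stopping for the nonnegative supermartingale $R(X_{n\wedge\chi})$ now gives
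\[ R(x)\ge\tfrac12\inf_{(y,y+b']}R\ge\tfrac12e^{-b'}R(y+b')\qquad(x_1\le x\le y\le k). \]
Distances of at most $x_1+b'$ are covered by \eqref{eq:trivial}, so \eqref{eq:tame} follows.
\end{proof}

We use the following consequence of \cite[Theorem 1]{DL}, also contained in \cite[Theorem 1.1]{Liu}. Suppose that a weight sequence is bounded, has a bounded number of nonzero terms whose mean number exceeds one, and has expected sum at most one. Then its smoothing transform has a nonnull fixed point on $[0,\infty)$.

After increasing $k_*$, this applies to $(T_j^\alpha)_{j\in J_k}$ for all finite $k\ge k_*$. Let $\varphi_k$ be the Laplace transform of such a fixed point. Then $\varphi_k(\infty)<1$ is a fixed point of the generating function of $|J_k|$. It is thus the extinction probability of the $k$-truncated tree, which is nonincreasing in $k$. After decreasing $\eta$ and rescaling the fixed points, we may therefore assume that $u_k(x):=1-\varphi_k(e^{-x})$ satisfies
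\begin{equation}\label{eq:uk}
u_k=\Phi_ku_k,\qquad u_k(0)=\eta\qquad(k_*\le k<\infty).
\end{equation}

\begin{Lemma}\label{lem:existence}
Suppose that there is a gauge, or that there is a weak gauge and $N<\infty$ a.s. Then every subsequence of $(\varphi_k)$ has a further subsequence that converges pointwise to the Laplace transform of a nonnull solution of \eqref{eq:W}.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:tame}, $1-\varphi_k(t)\le C\sqrt t$ for $t\le1$. The corresponding laws are therefore tight, and every limit $\varphi$ is a Laplace transform with $\varphi(1)=1-\eta$. If $N<\infty$ a.s., bounded convergence allows us to pass to the limit in $u_k=\Phi_ku_k$.

Now let $H$ be a gauge. For $j\in J_k$, concavity of $1-\varphi_k$ gives
\[ u_k(x+V_j)\le e^{|x|}u_k(V_j)\le Ce^{|x|}e^{-V_j}H(V_j). \]
The second inequality follows from \eqref{eq:tame} if $V_j\ge0$ and is trivial otherwise. The right side is a.s.\ summable in $j$, since $\E H(\xi)<\infty$ by \eqref{eq:submult} and (H3). So the products in $\Phi_ku_k(x)$ converge a.s., and we can again pass to the limit.
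\end{proof}

\section{Harmonic analysis and comparison of solutions}\label{sec:comparison}

The goal of this section is the following criterion.

\begin{Prop}\label{prop:criterion}
If a gauge exists, then $T$ is standard.
\end{Prop}

Fix a gauge $H$. Let $\cU$ be the set of nonincreasing $u:\R\to[0,1]$ with $u=\Phi_\infty u$, $u(\infty)=0$ and $u\not\equiv0$. This set is invariant under translations. Let $\G$ be the closed additive group generated by the support of $\xi$, so that $\G=\R$ if $r=1$ and $\G=(\alpha\log r)\Z$ otherwise. Constants may now depend on $u$.

\begin{Lemma}\label{lem:positive}
Every $u\in\cU$ is strictly positive, and $g=D$ satisfies \eqref{eq:gcond} for every $a\in\R$, with $C_0$ depending on $a$.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lem:tame} to a translate of $u$ whose value at $0$ is at most $\eta$. A translation changes $H$ by a bounded factor. Using also \eqref{eq:trivial}, we obtain \eqref{eq:tame} for all $a\le x\le y$. Both claims follow once we find, for each $a$, constants $\delta>0$ and $C$ with $u(x)\le Cu(x+\delta)$ for all $x\ge a$.

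If $\Prob(\xi<0)>0$, this follows for small $\delta$ from
\[ u(x+\delta)\ge\Prob(V_j\le-\delta\text{ for some }j)\,u(x). \]
If $\xi\ge0$ a.s., we use \eqref{eq:tame} and \eqref{eq:submult} to get
\[ u(x)\le\E[e^\xi u(x+\xi)]\le u(x)\,\E[e^\xi;\xi<\delta]+e^bu(x+\delta)+Cu(x)\,\E[\Gamma(\xi);\xi>b]. \]
As $\delta\to0$ and $b\to\infty$, the total coefficient of $u(x)$ on the right tends to $\Prob(\xi=0)<1$.
\end{proof}

For $u\in\cU$ define
\[ P_u(x,B)=\frac1{u(x)}\,\E\sum_{j\in J_\infty}\1_B(x+V_j)\,u(x+V_j)\prod_{l<j}\big(1-u(x+V_l)\big). \]
For $B=\R$ the sum telescopes, and $u=\Phi_\infty u$ shows that $P_u$ is a Markov kernel. Let $(X_n)$ be the corresponding chain and $\nu_u(y)$ its first passage time above $y$.

\begin{Lemma}\label{lem:chain}
Let $u\in\cU$.
\begin{enumerate}
\item[(i)] For every $x$, the times $\nu_u(y)$ are $\Prob_x$-a.s.\ finite, and $\sup_{y\ge x}\Prob_x(X_{\nu_u(y)}>y+b)\to0$ as $b\to\infty$.
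\item[(ii)] As $x\to\infty$, $u(x+y)/u(x)\to e^{-y}$ uniformly for $y$ in bounded subsets of $\G$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Bounding the product in $P_u$ by $1$ shows that Lemma \ref{lem:overshoot} applies with $g=D$ and any $a$. Since $D(z)\le e^z$, the probability of leaving $(a,y]$ downwards is at most $e^a/D(x)$. It tends to $0$ as $a\to-\infty$, uniformly in $y$. Thus (i) follows from \eqref{eq:tight}.

For (ii), fix $a<0$ with $4e^a\le D(0)$, and then $b$ such that the supremum in \eqref{eq:tight} is at most $1/2$. By \eqref{eq:exit},
\[ D(x)\le2e^a+2e^bD(y)\qquad(x\le y), \]
the case $x\le a$ being trivial. Taking $x=0$ gives $e^bD(y)\ge e^a$ for $y\ge0$. Consequently
\begin{equation}\label{eq:lower}
D(x)\le4e^bD(y)\qquad(x\le y,\ y\ge0).
\end{equation}

Let $0\le x_n\to\infty$ and $d_n(y)=D(x_n+y)/D(x_n)$. By \eqref{eq:lower} and Lemma \ref{lem:positive},
\[ d_n(y)\le C\,H(x_n+y^+)/H(x_n)\qquad(y\in\R). \]
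The functions $e^{-y}d_n(y)$ are nonincreasing. By Helly's theorem, a subsequence of $(d_n)$ converges at every point to a function $d$ with $d(0)=1$, and $d$ is bounded by (H1). The identity $P_u(x_n+y,\R)=1$ reads
\[ d_n(y)=\E\sum_{j\in J_\infty}e^{-V_j}d_n(y+V_j)\prod_{l<j}\big(1-u(x_n+y+V_l)\big). \]
Each of the finite products tends to $1$. Moreover, for fixed $y$, \eqref{eq:submult} gives $d_n(y+V_j)\le C\,\Gamma(V_j^+)$. By (H3) and dominated convergence, $d(y)=\E d(y+\xi)$ for all $y$.

The Choquet--Deny theorem \cite{CD} states that bounded continuous solutions of this equation on $\G$ are constant. If $\G$ is discrete, it gives $d=1$ on $\G$. If $\G=\R$, we apply it to mollifications of $d$ and find that $d$ is constant almost everywhere. Monotonicity of $e^{-y}d(y)$ then forces $d\equiv1$. This proves pointwise convergence in (ii), and local uniformity follows from monotonicity.
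\end{proof}

\begin{Lemma}\label{lem:order}
Let $u,\tilde u\in\cU$. On each coset of $\G$, either $u\le\tilde u$ everywhere or $\tilde u\le u$ everywhere.
\end{Lemma}

\begin{proof}
By symmetry, we may assume that $u(y_n)\le\tilde u(y_n)$ along a sequence $y_n\to\infty$ in the coset. Telescoping the difference of two products gives
\[ u(x)-\tilde u(x)\le\Phi_\infty u(x)-\Phi_\infty(u\wedge\tilde u)(x)\le\E\sum_{j\in J_\infty}(u-\tilde u)^+(x+V_j)\prod_{l<j}\big(1-u(x+V_l)\big). \]
Thus $\psi=(1-\tilde u/u)^+$ satisfies $0\le\psi\le1$ and $\psi\le P_u\psi$. The chain started from a point $x$ of the coset stays in the coset. By optional stopping, for $y_n\ge x$,
\[ \psi(x)\le\sup_{z\in\G\cap(0,b]}\psi(y_n+z)+\Prob_x(X_{\nu_u(y_n)}>y_n+b). \]
The first term tends to $0$ as $n\to\infty$, by Lemma \ref{lem:chain}(ii) for $u$ and $\tilde u$. Letting then $b\to\infty$ and using Lemma \ref{lem:chain}(i), we obtain $\psi(x)=0$.
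\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Lemma \ref{lem:existence} provides a nonnull solution $W$ of \eqref{eq:W}. Let $\varphi$ be its Laplace transform. The functions $u^c(x)=1-\varphi(ce^{-x})$, $c>0$, belong to $\cU$ and are continuous and strictly increasing in $c$.

Let $f\in\cS(\cM)$ and $u(x)=1-f(e^{-x/\alpha})$. In a given coset of $\G$, choose $x$ so large that $0<u(x)<1-\varphi(\infty)$, and let $c$ be such that $u^c(x)=u(x)$. By Lemma \ref{lem:order}, $u^{c'}\le u\le u^{c''}$ on the coset whenever $c'<c<c''$. Hence $u=u^c$ on the coset. This means that $f(t)=\varphi(h(t)t^\alpha)$ for a positive function $h$ with the invariance required in $\cH_r$. The function $h(t)t^\alpha=\varphi^{-1}(f(t))$ is nondecreasing and left continuous, so $h\in\cH_r$. Conversely, every $h\in\cH_r$ gives a solution, because $h(tT_j)=h(t)$ whenever $T_j>0$. This proves (S2).

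The function $(1-\varphi(t))/t$ is monotone, so Lemma \ref{lem:chain}(ii) shows that it is slowly varying at $0$, also when $r>1$. Put $s=r$ if $r>1$ and $s=2$ otherwise. Then
\[ h(t)t^\alpha=\lim_{n\to\infty}\frac{1-f(ts^{-n})}{1-\varphi(s^{-n\alpha})}. \]
If $f\in\cL$, this is a pointwise limit of Bernstein functions, and hence a Bernstein function \cite[Chapter 3]{SSV}. So $h\in\cP_r$, and concavity gives $s^\alpha\le s$, that is, $\alpha\le1$. Conversely, the composition of $\varphi$ with a Bernstein function is completely monotone. This proves (S3).

Finally, let $\tilde\varphi$ be the Laplace transform of another nonnull solution of \eqref{eq:W}. The above applies to the weights $(T_j^\alpha)$, which have exponent $1$ and the same $(\xi,\zeta)$. Thus $\tilde\varphi(t)=\varphi(h(t)t)$ with $h(t)t$ concave. Then $h$ is nonincreasing and multiplicatively periodic, hence constant. This proves (S1).
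\end{proof}

\section{The regular case: proof of Theorem \ref{thm:regular}}\label{sec:regular}

By Proposition \ref{prop:criterion}, it remains to construct a gauge. We average $\kappa$ in order to control the downward steps of the walk.

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Choose $c>1/m$, $p>1$ and $\theta\in(0,1)$ with $cp/((p-1)\theta)\le\lambda$. For $x\ge0$ put
\[ q(x)=\kappa(\theta x)+\Prob(\xi>x)+(1+x)^{-2},\qquad\gamma(x)=c\int_0^1ps^{p-1}q(sx)\,ds, \]
and let $H(x)=\exp\int_0^{x^+}\gamma(z)\,dz$. The function $\gamma$ decreases to $0$, which gives (H1). Moreover $\gamma\ge cq$, and $x^p\gamma(x)=cp\int_0^xz^{p-1}q(z)\,dz$ is nondecreasing.

As $\log H$ is concave on $[0,\infty)$ and vanishes at $0$, we have $\Gamma=H$ there. Since $\E\xi^+<\infty$,
\[ \log H(y)\le\frac{cp}{p-1}\int_0^yq(z)\,dz\le\lambda\int_0^y\kappa(z)\,dz+C. \]
So (H3) follows from \eqref{eq:main}.

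For (H2), put $Y_x=\1_{A_x}\gamma(x)^{-1}\int_x^{x+\xi}\gamma(z)\,dz$. On $A_x$ we have $x+\xi\ge x-\zeta\ge(1-\theta)x$. The two monotonicity properties of $\gamma$ therefore give $|Y_x|\le(1-\theta)^{-p}|\xi|$, and $Y_x\to\xi$ as $x\to\infty$. Hence $c\,\E Y_x\to cm>1$. For large $x$, the inequality $e^z\ge1+z$ now yields
\[ \frac{\E[H(x+\xi);A_x]}{H(x)}\ge\Prob(A_x)+\gamma(x)\E Y_x\ge\Prob(A_x)+q(x)\ge1+(1+x)^{-2}\ge1+x^{-3}.\qedhere \]
\end{proof}

\section{The boundary case: proof of Theorem \ref{thm:boundary}}\label{sec:boundary}

Restricting a centered step to $A_x$ may create a small negative drift. The gauge must compensate for it, so we add a first order term to the differential equation.

For bounded nonincreasing $q_0,q_1:[0,\infty)\to[0,\infty)$, let $F$ be the solution of
\begin{equation}\label{eq:ode}
F''=q_0F+q_1F',\qquad F(0)=0,\quad F'(0)=1.
\end{equation}
As in Theorem \ref{thm:boundary}, this means that $F'$ is locally absolutely continuous and the equation holds almost everywhere. The function $F$ is convex with $F(x)\ge x$, and $\rho=F/F'$ satisfies
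\begin{equation}\label{eq:riccati}
\rho'=1-q_0\rho^2-q_1\rho,\qquad\rho(0)=0,\qquad\log F'(y)=\int_0^y(q_0\rho+q_1)\,dx.
\end{equation}
We repeatedly use the comparison principle for this scalar equation. For $\delta>0$, the function $\rho(\cdot+\delta)$ is a supersolution, so $\rho$ is nondecreasing. Thus $0\le\rho'\le1$, and $F$ is log-concave. If $q_0$ and $q_1$ vanish at infinity, then $\rho(x)\to\infty$, since otherwise $\rho'\to1$.

For $q_0=\lambda\kappa$ and $q_1=0$ we have $F=G_\lambda$. In this case we write $\rho_\lambda$ for $\rho$ and put $\Lambda_\lambda=\log G_\lambda'$. The next lemma measures the gain from increasing $\lambda$.

\begin{Lemma}\label{lem:slack}
For $0<\lambda'<\lambda$, there are $c_1>0$ and $C$ such that
\[ \Lambda_\lambda(y)-\Lambda_{\lambda'}(y)\ge c_1\|\zeta\wedge y\|_2-C\qquad(y\ge0). \]
\end{Lemma}

\begin{proof}
The function $\phi_\lambda=\sqrt\lambda\rho_\lambda$ solves $\phi'=\sqrt\lambda(1-\kappa\phi^2)$, and the bracket is nonnegative along the solution. So $\phi_{\lambda'}$ is a subsolution of the equation for $\phi_\lambda$, and $\phi_{\lambda'}\le\phi_\lambda$. Since $\Lambda_\lambda(y)=\sqrt\lambda\int_0^y\kappa\phi_\lambda\,dx$, we get $\Lambda_\lambda\ge\sqrt{\lambda/\lambda'}\,\Lambda_{\lambda'}$.

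Next put
\[ I(x)=1+2\lambda'\int_0^xz\kappa(z)\,dz=1+\lambda'\|\zeta\wedge x\|_2^2\ge\lambda'x^2\kappa(x). \]
The function $\underline\rho(x)=x/(2\sqrt{I(x)})$ satisfies $\underline\rho'\le1/2\le1-\lambda'\kappa\underline\rho^2$. Hence $\rho_{\lambda'}\ge\underline\rho$, and
\[ \Lambda_{\lambda'}(y)\ge\int_0^y\frac{I'}{4\sqrt I}\,dx=\frac{\sqrt{I(y)}-1}2. \]
The two estimates together prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
Since $G_\lambda(x)\ge x$, condition \eqref{eq:main} implies $\E(\xi^+)^2<\infty$. Choose $\ell,c>0$ and $\theta\in(0,1)$ such that
\[ c\,\E[\xi^2;|\xi|\le\ell]>2\qquad\text{and}\qquad\lambda':=c\theta^{-4}<\lambda. \]
Let $F$ solve \eqref{eq:ode} with
\[ q_0(x)=c\big(\kappa(\theta^2x)+\Prob(\xi>\theta x)+(1+x)^{-3}\big),\qquad q_1(x)=c\,\E[\xi^+;A_{\theta x}^c]. \]
We show that $H(x)=F(x\vee1)$ is a gauge. Property (H1) holds because $F(x)\ge x$ and $\rho(x)\to\infty$.

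\textsc{Step 1: proof of (H2).} Put
\[ E(x)=\big(\Prob(A_x^c)+x^{-3}\big)F(x)+\E[\xi^+;A_x^c]\,F'(x). \]
Since $\rho\to\infty$ and $0\le\rho'\le1$, we have $F(z)\sim F(x)$ and $F'(z)\sim F'(x)$ as $x\to\infty$, uniformly for $|z-x|\le\ell$. For large $x$, these $z$ also satisfy $\theta z\le x$. Thus $F''(z)\ge(c-o(1))E(x)$ for almost all of them.

On $A_x$ we have $x+\xi\ge(1-\theta)x\ge1$ for large $x$. Also $\E[\xi;A_x]\ge-\E[\xi^+;A_x^c]$, as $\xi$ is centered. Apply Taylor's formula, and use only convexity when $|\xi|>\ell$. This gives
\[ \E[H(x+\xi);A_x]\ge(1+x^{-3})F(x)-E(x)+\frac{c-o(1)}2\,\E[\xi^2;|\xi|\le\ell,A_x]\,E(x). \]
By the choice of $c$, the last term exceeds $E(x)$ for large $x$.

\textsc{Step 2: proof of (H3).} The function $\bar\rho(x)=\theta^{-2}\rho_{\lambda'}(\theta^2x)$ solves $\bar\rho'=1-c\kappa(\theta^2x)\bar\rho^2$, so $\rho\le\bar\rho$. In \eqref{eq:riccati}, use this bound for the first summand of $q_0$ and $\rho(x)\le x$ for the other two. Since $\E(\xi^+)^2<\infty$, we obtain
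\[ \log F'(y/\theta^2)\le\Lambda_{\lambda'}(y)+C+\int_0^{y/\theta^2}q_1\,dx\le\Lambda_{\lambda'}(y)+C+C\,\E[\xi^+(\zeta\wedge y)]. \]
For every $b>0$, the Cauchy--Schwarz inequality gives
\[ \E[\xi^+(\zeta\wedge y)]\le b\,\E\xi^++\|\xi^+\1_{\{\zeta>b\}}\|_2\,\|\zeta\wedge y\|_2. \]
Taking $b$ large and using Lemma \ref{lem:slack}, we get $\log F'(y/\theta^2)\le\Lambda_\lambda(y)+C$. Integration yields $F(y/\theta^2)\le CG_\lambda(y)$.

Let $\delta=\theta^{-2}-1$ and $y\ge1\vee\delta^{-1}$. For $0\le z\le\delta y$ we use $H(z)\ge(1+z)/2$ and find
\[ (1+z)\frac{H(z+y)}{H(z)}\le2F(y/\theta^2). \]
For $z>\delta y$, log-concavity and $F(\delta y)\ge\delta y$ give
\[ (1+y)\frac{H(z+y)}{H(z)}\le(1+y)\frac{F(y/\theta^2)}{F(\delta y)}\le CF(y/\theta^2). \]
Hence $\Gamma(y)\le CG_\lambda(y)$ for large $y$. As $\Gamma$ is nondecreasing, (H3) follows from \eqref{eq:main}. Proposition \ref{prop:criterion} completes the proof.
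\end{proof}

For $0\le\beta<1$ put $K(x)=x^{1-\beta}/(1-\beta)$. In both cases, for $s>0$,
\begin{equation}\label{eq:Gbound}
\limsup_{x\to\infty}\lambda x^{i\beta}\kappa(x)<s^i\qquad\text{implies}\qquad G_\lambda\le Ce^{sK}.
\end{equation}
Indeed, the $i$th derivative of $e^{sK}$ is asymptotic to $s^ix^{-i\beta}e^{sK}$. So $e^{sK}$ is a supersolution of $G^{(i)}=\lambda\kappa G$ on some halfline $[x_0,\infty)$, and a large multiple of it exceeds $G_\lambda$ in value and slope at $x_0$.

\begin{proof}[Proof of Corollary \ref{cor:moments}]
Let $\beta=1$. In the regular case $G_\lambda$ is bounded. In the boundary case $\Lambda_\lambda\le\lambda\int_0^\infty x\kappa(x)\,dx<\infty$, so $G_\lambda(x)\le Cx$. If $\beta<1$, then $\kappa(x)=o(x^{-i\beta})$, and \eqref{eq:Gbound} applies for every $s>0$. In all these situations, \eqref{eq:main} holds for every $\lambda>0$.
\end{proof}

\section{Nonuniqueness: proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

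We start from a nearest-neighbor model in which $W_1$ has a heavy tail, and add rare, very large litters at widely separated distances $k_n$. The litter at distance $k_{n+2}$ is so rare that it affects the equation for $D(x)$ only when $x$ is about $k_n$ or larger. This links the scale $k_n$ to the scale $k_{n+2}$. One solution will be carried by the even scales and another by the odd scales.

Let $K(x)=x^{1-\beta}/(1-\beta)$ as above, and $c_\beta=(3/2)^{1-\beta}-(1/2)^{1-\beta}<1$. By concavity,
\begin{equation}\label{eq:cbeta}
K(x+y)-K(x)\le c_\beta K(y)\qquad(0\le y\le2x).
\end{equation}
Choose $s_1<s_2<1<s_3$, and then $\theta<1$, so close to $1$ that
\begin{equation}\label{eq:parameters}
s_1>\sqrt\omega,\qquad(c_\beta\vee2^{-\beta})s_3<s_1,\qquad\theta^2s_2>s_1,\qquad\theta s_3>1.
\end{equation}
Let $k_0$ be a large integer and $k_{n+1}=2^{k_n}$. For $n\ge2$ put
\[ \mu_n=e^{-s_1K(k_n)},\qquad N_n=\lceil\mu_ne^{k_n+\theta k_{n-2}}\rceil,\qquad p_n=\mu_ne^{k_n}/N_n. \]
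For large $k_0$ we have $\frac12e^{-\theta k_{n-2}}\le p_n\le e^{-\theta k_{n-2}}$ and $\mu_n\le p_n$. Define $\mu_+>0$ and $\mu_-\ge0$ by $\mu_++\mu_-=1-\sum_n\mu_n$ together with
\[ \mu_-=0\quad\text{if }i=1,\qquad\mu_--\mu_+=\sum_nk_n\mu_n\quad\text{if }i=2. \]
Let $N_+$ be a nonnegative integer-valued random variable with
\[ \E N_+=2e,\qquad\frac{\mu_+}{2e}\,\E[N_+;N_+>e^x]\sim\frac{x^{-i\beta}}i\quad(x\to\infty). \]
For instance, take $\Prob(N_+=j)$ proportional to $j^{-2}(\log j)^{-1-i\beta}$ for large $j$, and use the remaining mass to adjust the mean.

The nonzero weights $T_j=e^{-V_j}$ are determined by the following mutually exclusive events:
\begin{itemize}
\item with probability $\mu_-/e$, there is one child, at $-1$;
\item with probability $\mu_+/2$, there are $N_+$ children, all at $1$;
\item with probability $p_n$, $n\ge2$, there are $N_n$ children, all at $k_n$;
\item otherwise there are no children.
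\end{itemize}
Then $N<\infty$ a.s., \eqref{eq:standing} holds with $\alpha=1$, and $\xi$ takes the values $-1,1,k_n$ with probabilities $\mu_-,\mu_+,\mu_n$. We are in the regular case if $i=1$ and in the boundary case if $i=2$. The number $M=\E\xi^i$ is at least $1$ and tends to $1$ as $k_0\to\infty$. We fix $k_0$ so large that also $s_2^iM<1$.

A litter at $k_n$ has $W_1=\mu_n/p_n\le1$. Hence $\zeta>1$ implies $\xi=1$, and $\kappa(x)\sim x^{-i\beta}/i$. Furthermore,
\begin{equation}\label{eq:ximoment}
\E\big[\xi^2e^{sK(\xi^+)}\big]<\infty\qquad\text{for all }s<s_1.
\end{equation}
This proves part (i) of the theorem. For $\lambda=\omega\lambda_*=\omega i/M$, \eqref{eq:Gbound} applies with any $s\in(\sqrt\omega,s_1)$, which proves part (ii).

\begin{Lemma}\label{lem:expansion}
Let $H_s(x)=e^{sK(x^+)}$. For $|s|\le s_3$ and $t\in\{1,2\}$,
\begin{equation}\label{eq:expansion}
\frac{\E[H_s(x+\xi);\xi\le tx]}{H_s(x)}=1+(s^iM+o(1))\kappa(x)\qquad(x\to\infty).
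\end{equation}
Moreover, $H_{s_3}$ is a weak gauge.
\end{Lemma}

\begin{proof}
Use Taylor's formula with a remainder of order $i$. The quantity $x^{i\beta}H_s^{(i)}(x+z)/H_s(x)$ tends to $s^i$, locally uniformly in $z$. By \eqref{eq:cbeta}, its modulus is at most $C\exp(c_\beta s_3K(\xi^+))$ when $-1\le z\le\xi^+\le2x$. Dominated convergence applies by \eqref{eq:parameters} and \eqref{eq:ximoment}, and the remainder contributes $(s^iM+o(1))x^{-i\beta}/i$. The terms of lower order contribute $1+o(x^{-2})$, because $\E[\xi;\xi>x]=o(x^{-2})$ and because $\E\xi=0$ if $i=2$. This proves \eqref{eq:expansion}.

For $H_{s_3}$, property (H1) is clear, and the weak form of (H3) follows from \eqref{eq:cbeta} and \eqref{eq:ximoment}. Removing the event $\{\zeta>\theta x\}$, on which $\xi=1$, lowers the left side of \eqref{eq:expansion} by $(\theta^{-i\beta}+o(1))\kappa(x)$. Since $s_3^iM>\theta^{-i\beta}$, (H2) holds.
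\end{proof}

The results of Section \ref{sec:tame} are therefore available. For large $l$, let $u=u_k$ be the function in \eqref{eq:uk} with $k=k_{l+1}-1$. This truncation keeps the litters at $k_n$ for $n\le l$ and removes those with $n>l$. The function $D$ is nondecreasing because $1-\varphi_k$ is concave, and $D(0)=\eta$. By Lemma \ref{lem:tame},
\begin{equation}\label{eq:extame}
D(y)\le CD(x)e^{s_3(K(y)-K(x))}\qquad(0\le x\le y\le2k_l),
\end{equation}
with $C$ independent of $l$. Put $c_n=\mu_nD(k_n)$ for $2\le n\le l$, and $c_{l+1}=0$.

\begin{Lemma}\label{lem:two}
There are $n_0$ and $C$, independent of $l$, such that
\begin{equation}\label{eq:two}
\tfrac12c_{n+2}\le\frac{c_n}{\mu_n}\le Ck_n^2(c_{n+1}+c_{n+2})\qquad(n_0\le n\le l-1).
\end{equation}
\end{Lemma}

\begin{proof}
All estimates below hold for $n\ge n_0$, with $n_0$ independent of $l$.

\textsc{Step 1: the lower bound.} We may assume $n+2\le l$. In the equation for $u(k_n)$, keep only the litter at $k_{n+2}$, and use $1-(1-s)^j\ge\frac12\min(1,js)$. This gives
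\[ D(k_n)\ge\tfrac12\min\big(e^{k_n}p_{n+2},\ \mu_{n+2}D(k_n+k_{n+2})\big)\ge\min\big(\tfrac14e^{(1-\theta)k_n},\ \tfrac12c_{n+2}\big). \]
By \eqref{eq:extame}, $D(k_n)\le Ce^{s_3K(k_n)}<\frac14e^{(1-\theta)k_n}$. Hence $c_n/\mu_n=D(k_n)\ge\frac12c_{n+2}$.

\textsc{Step 2: a linear inequality for $D$.} Let $J$ be the set of integers in $[k_n/2,\theta^2k_{n+1}]$. We use $1-(1-s)^j\le\min(1,js)$ for every litter. For the children at $1$, we also use $u(x+1)\ge\eta e^{-x-1}$. Their contribution to $D(x)$ is then at most $(\mu_+-\tilde\kappa(x))D(x+1)$, where
\[ \tilde\kappa(x)=\frac{\mu_+}{2e}\,\E\big(N_+-e^{x+1}/\eta\big)^+\sim\kappa(x). \]
For the lower bound in this asymptotic relation, restrict the expectation to $\{N_+>xe^{x+1}/\eta\}$. We obtain $D\le QD+\Delta$ on $J$, with
\begin{align*}
Q\psi(x)&=\E[\psi(x+\xi);\xi\le k_n]-\tilde\kappa(x)\psi(x+1),\\
\Delta(x)&=\mu_{n+1}D(x+k_{n+1})+\1_{\{n+2\le l\}}\mu_{n+2}D(x+k_{n+2})+e^x\sum_{j\ge n+3}p_j.
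\end{align*}
The kernel $Q$ is nonnegative and has total mass less than one.

Put $g(x)=\cosh\big(s_2(K(x)-K(k_n))\big)$. On $J$ we have $k_n\le2x$, so \eqref{eq:expansion} with $t=2$ and $s=\pm s_2$ gives
\begin{equation}\label{eq:Qg}
Qg(x)\le\big(1-(1-s_2^iM-o(1))\kappa(x)\big)g(x)\le(1-x^{-2})g(x)\qquad(x\in J).
\end{equation}

\textsc{Step 3: a bound for $\Delta$.} Let $x\in J$. The last term of $\Delta(x)$ is at most $2e^{-(\theta-\theta^2)k_{n+1}}\le\eta\mu_{n+1}\le c_{n+1}$. The middle term is at most $Cc_{n+2}$ by \eqref{eq:extame}, since $K(x+k_{n+2})-K(k_{n+2})\le k_{n+1}k_{n+2}^{-\beta}\le1$. For the first term, note that $K'(z+k_{n+1})\le2^{-\beta}K'(z)$ for $0<z\le k_{n+1}$. Hence
\[ K(x+k_{n+1})-K(k_{n+1})\le1+2^{-\beta}(K(x)-K(k_n))^+, \]
and by \eqref{eq:extame} and \eqref{eq:parameters} the first term is at most $Cc_{n+1}\exp\big(s_1(K(x)-K(k_n))^+\big)$. The function $x^{-2}e^{(s_2-s_1)K(x)}$ increases on $[k_n,\infty)$. Altogether,
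\begin{equation}\label{eq:Delta}
\Delta(x)\le Bx^{-2}g(x)\quad(x\in J),\qquad\text{where }B=Ck_n^2(c_{n+1}+c_{n+2})\ge c_{n+1}.
\end{equation}

\textsc{Step 4: the maximum principle.} Put $\psi=D-(B+\frac12D(k_n))g$. By \eqref{eq:Qg} and \eqref{eq:Delta}, $\psi\le Q\psi$ on $J$. The points outside $J$ that $Q$ can reach from $J$ are $k_n/2-1$ and points of $(\theta^2k_{n+1},k_{n+1}]$. At the former, $g\ge2$ and $D\le D(k_n)$. At the latter, $\theta^2s_2>s_1$ gives $g\ge1/\mu_{n+1}$, so that $D\le D(k_{n+1})\le c_{n+1}g$. Thus $\psi\le0$ at all these points.

Since $J$ is finite and $Q$ has mass less than one, $\psi$ cannot have a positive maximum on $J$. As $g(k_n)=1$, the inequality $\psi(k_n)\le0$ says that $D(k_n)\le2B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Only (iii) remains. Suppose that $n_0<n\le l-1$ and $c_{n+2}\le c_{n+1}$. The upper bound in \eqref{eq:two} at $n$ and the lower bound at $n-1$ give
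\[ c_n\le2Ck_n^2\mu_nc_{n+1}\le4Ck_n^2\frac{\mu_n}{\mu_{n-1}}c_{n-1}. \]
We have $nk_n^2\mu_n/\mu_{n-1}\to0$. After increasing $n_0$, independently of $l$, it follows that
\begin{equation}\label{eq:parity}
nc_n\le\min(c_{n-1},c_{n+1}).
\end{equation}
In particular $c_n\le c_{n-1}$, which is our supposition with $n-2$ in place of $n$. The supposition holds for $n=l-1$, because $c_{l+1}=0$. By downward induction, \eqref{eq:parity} holds whenever $n_0<n<l$ and $l-n$ is odd.

Now let $l\to\infty$, once through even and once through odd integers. Lemma \ref{lem:existence} yields two nonnull solutions of \eqref{eq:W}, which is \eqref{eq:sum} since $\alpha=1$. For each of their Laplace transforms $\varphi$, form the positive numbers $c_n=\mu_ne^{k_n}(1-\varphi(e^{-k_n}))$. They satisfy \eqref{eq:parity} for all large odd $n$ for the first solution, and for all large even $n$ for the second. Thus $c_{2n}/c_{2n-1}$ tends to $\infty$ for the first solution and to $0$ for the second.

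By concavity, $(1-\varphi(ct))/(1-\varphi(t))$ lies between $1$ and $c$. A rescaling therefore changes the $c_n$ only by factors bounded away from $0$ and $\infty$. So the two solutions are not rescalings of each other.
\end{proof}

\section{Infinite mean: proof of Theorem \ref{thm:infinite}}\label{sec:infinite}

In this section $\xi$ has the law of $\log N$, and $W=1$ solves \eqref{eq:W}. We construct a further solution of \eqref{eq:sum} from the vertices with a very large number of children.

Let $N_0$ be a large integer, and for $n\ge0$ put
\[ k_n=\log N_n,\qquad N_{n+1}=\lceil\exp(N_nk_n^2)\rceil,\qquad p_{n+1}=k_n/N_n. \]
Let $p_0=1-\sum_{n\ge1}p_n>0$ and $\Prob(N=N_n)=p_n$. Then
\begin{equation}\label{eq:scales}
k_{n+1}p_{n+1}\ge k_n^3,\qquad k_{n+1}\le e^{2k_n},\qquad k_0+\dots+k_n\le2k_n.
\end{equation}
For $\beta\in(0,1)$ we have $p_{n+1}k_{n+1}^\beta\le2k_n^3N_n^{\beta-1}$, so $\E(\log N)^\beta<\infty$.

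\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Consider the Galton--Watson tree of vertices with $L(v)>0$, and say that a vertex has type $n$ if it has $N_n$ children. Let $\Upsilon_n$ be the set of vertices of type $n$ whose strict ancestors all have type less than $n$, and put
\[ Y_n=\sum_{v\in\Upsilon_n}L(v). \]
No element of $\Upsilon_n$ is a strict ancestor of another, and $\sum_jT_j^\alpha=1$. Hence $Y_n\le\sum_{v\in\Upsilon_n}L(v)^\alpha\le1$. Also $a_n:=\E Y_n\ge p_n$, as the root has type $n$ with probability $p_n$.

A superscript $(v)$ denotes a quantity computed in the subtree rooted at $v$. Split $\Upsilon_{n+1}$ according to whether a vertex has an ancestor of type $n$. This gives
\[ Y_{n+1}=B_n+R_n,\qquad B_n=N_n^{-1/\alpha}\sum_{v\in\Upsilon_n}L(v)\sum_{j\le N_n}Y_{n+1}^{(vj)}, \]
where $R_n$ is the total weight of the vertices of type $n+1$ whose strict ancestors all have type less than $n$.

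\textsc{Step 1: concentration of $B_n$.} Let $\cG_n$ be generated by the types of the vertices with no strict ancestor of type $n$ or more. Given $\cG_n$, the $Y_{n+1}^{(vj)}$ in $B_n$ are independent copies of $Y_{n+1}$. Thus $B_n$ has conditional mean $b_nY_n$, where $b_n=N_n^{1-1/\alpha}a_{n+1}$. Since $Y_{n+1}\le1$, its conditional variance is at most $(b_nY_n)^2/(N_na_{n+1})$. As $N_na_{n+1}\ge k_n\ge1$, we have $b_n\ge N_n^{-1/\alpha}$ and
\begin{equation}\label{eq:cheb}
\Prob\big(|B_n-b_nY_n|>2^{-n}b_nY_n\,\big|\,\cG_n\big)\le4^n/k_n.
\end{equation}
The right side is summable.

\textsc{Step 2: $R_n$ is negligible.} Let $n\ge1$, $\eps=p_n/(2k_{n-1})$ and $\delta=\alpha(1-\eps)\in(0,1)$. Then
\[ \E\Big[\sum_jT_j^\delta;\,N\le N_{n-1}\Big]=\E[N^\eps;N\le N_{n-1}]\le e^{p_n/2}(1-p_n)\le e^{-p_n/2}. \]
By subadditivity of $x\mapsto x^\delta$ and summation over the generations,
\[ \E R_n^\delta\le\frac{p_{n+1}}{1-e^{-p_n/2}}\le\frac{4p_{n+1}}{p_n}\le\frac{4e^{3k_{n-1}}}{N_n}. \]
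Put $\pi_n=b_0\cdots b_{n-1}$. By \eqref{eq:scales}, $\pi_{n+1}^{-\delta}\le(N_0\cdots N_n)^{1-\eps}\le e^{2k_{n-1}}N_n^{1-\eps}$ and $\eps k_n\ge k_{n-1}^2/2$. Markov's inequality gives
\begin{equation}\label{eq:rest}
\Prob(R_n>2^{-n}\pi_{n+1})\le2^{n+2}\exp\big(5k_{n-1}-k_{n-1}^2/2\big),
\end{equation}
which is also summable.

\textsc{Step 3: the limit.} Let $X_n=Y_n/\pi_n$. By \eqref{eq:cheb}, \eqref{eq:rest} and the Borel--Cantelli lemma, almost surely
\[ (1-2^{-n})X_n\le X_{n+1}\le(1+2^{-n})X_n+2^{-n}\qquad\text{for all large }n. \]
Hence $X_n$ converges a.s.\ to a finite limit $X$.

Fix $n\ge1$ with $\sum_{j\ge n}4^j/k_j<1$. The event that the root has type $n$ belongs to every $\cG_j$, and $X_n>0$ on it. Given this event, \eqref{eq:cheb} shows that with positive probability $X_{j+1}\ge(1-2^{-j})X_j$ for all $j\ge n$. So $\Prob(X>0)>0$.

As soon as $n$ exceeds the type of the root, $X_n=\sum_{j\le N}T_jX_n^{(j)}$. Therefore $X=\sum_{j\le N}T_jX^{(j)}$ a.s., and $X$ is a nonnull endogenous solution of \eqref{eq:sum}.

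Suppose that its Laplace transform were $f(t)=\exp(-h(t)t^\alpha)$ with $h\in\cH_r$. The conditional expectation of $e^{-X}$ given $(L(v))_{|v|\le n}$ would then be
\[ \prod_{|v|=n}f(L(v))=\exp\Big(-h(1)\sum_{|v|=n}L(v)^\alpha\Big)=e^{-h(1)}. \]
Since $X$ is a function of the tree, letting $n\to\infty$ would show that $X$ is a positive constant. This is impossible, because $\sum_jT_j=N^{1-1/\alpha}<1$. As $W=1$ solves \eqref{eq:W}, statements (S1) and (S2) cannot both hold.
\end{proof}

\end{document}
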